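\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}[section]
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\At}{\mathrm{At}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sat}{S_{at}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\MM}{\mathfrak M}
\newcommand{\PP}{\mathbb P}
\newcommand{\rest}{\mathord\restriction}

\title{When do few models in $\aleph_1$ imply $\omega$-stability?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove in ZFC that an atomic class with amalgamation for countable models is either $\omega$-stable or has $2^{\aleph_1}$ models of size $\aleph_1$. Thus, for classes with fewer than $2^{\aleph_1}$ such models, $\omega$-stability is equivalent to amalgamation. Under Martin's Axiom the analogous statement for abstract elementary classes is false.
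\end{abstract}

\section{Introduction}

This paper proves the following theorem of ZFC.

\begin{introthm}\label{main}
If an atomic class $\At$ has amalgamation in $\aleph_0$ and is not $\omega$-stable, then $\At$ has $2^{\aleph_1}$ non-isomorphic models of size $\aleph_1$.
\end{introthm}

An atomic class is the class of atomic models of a complete theory in a countable language. Up to an expansion of the language, these are the classes defined by complete sentences of $L_{\omega_1,\omega}$ \cite[Chapter 6]{Ba}. Say that $\At$ has \emph{few models} if it has fewer than $2^{\aleph_1}$ models of size $\aleph_1$.

The classification theory of these classes starts from a theorem of Keisler and Shelah \cite{Kei,Sh87}: if $2^{\aleph_0}<2^{\aleph_1}$, then few models imply $\omega$-stability. The proof uses the cardinal inequality twice. First, the weak diamond gives amalgamation in $\aleph_0$. Second, amalgamation and the failure of $\omega$-stability give $2^{\aleph_1}$ models over a fixed countable model, and the inequality allows one to forget the names of its elements. For abstract elementary classes the inequality cannot be dropped, by examples of Shelah \cite[\S 6]{Sh88}.

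Baldwin, Laskowski and Shelah have recovered several consequences of $\omega$-stability in ZFC. If $\At$ has few models, then the pseudo-minimal types are dense \cite{BLS1}, the class is pcl-small \cite{LS}, it is ranked \cite{BLS3}, and only countably many types over the countable model are constrained \cite{BLS2}. Dense linear orders have all four properties, as well as amalgamation, and are not $\omega$-stable. In \cite{BLS2}, which is our starting point, $\omega$-stability itself is derived from $\aleph_1$-categoricity together with a model of size $(2^{\aleph_0})^+$.

Theorem~\ref{main} eliminates the second use of $2^{\aleph_0}<2^{\aleph_1}$. It assumes neither categoricity, nor large models, nor any first order stability. We do not eliminate the first use: we do not know whether few models imply amalgamation in ZFC. By Corollary~\ref{equiv}, that question is now equivalent to asking whether the Keisler--Shelah theorem is provable in ZFC. Proposition~\ref{example} shows that, under Martin's Axiom, Theorem~\ref{main} fails for abstract elementary classes.

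The proof studies the action of the automorphism group of the countable model on its space of types. Either extensions of types keep branching, as cuts in a linear order do, or there is an uncountable orbit of types that do not branch. In the first case we code stationary sets into models. In the second case we pass to a minimal orbit, find an invariant notion of distance on it, and code sets of distances.

Several ingredients are borrowed. Coding stationary sets by ladders goes back to Shelah's treatment of unsuperstable theories \cite[Chapter VIII]{Shc}. The use of iterated ultrapowers of countable models of set theory follows \cite{BL,BLS1}, and extensions with and without a least new ordinal are studied in \cite{Hu,Ka}. Our generic pairs are the independent pairs of Krupi\'nski \cite{Kr}. Distinguishing models by colorings that restrict a distance is an idea of Laskowski and Shelah \cite{LS}, who had an ultrametric available from the pseudo-closure.

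Section~\ref{two} contains the model theory. It proves Theorem~\ref{main} from two criteria for many models, Theorems~\ref{sporadic} and~\ref{remote}. Their proofs are set-theoretic and are given in Section~\ref{three}.

\section{Orbits of types, amalgamation and $\omega$-stability}\label{two}

All models are members of a fixed atomic class $\At$, and all types are types of finite tuples. We write $I(\At,\aleph_1)$ for the number of models of size $\aleph_1$ up to isomorphism, and $\cc$ for $2^{\aleph_0}$. Countable models are all isomorphic. Fix one of them, $M$, and put $G=\Aut(M)$.

For a countable model $N$, let $\Sat(N)$ be the set of types over $N$ that are realized in some atomic elementary extension. Equivalently, these are the types whose restrictions to finite sets are all isolated. In particular, a union of an increasing chain of such types is again one. The space $\Sat(N)$ is Polish, and $\Aut(N)$ acts continuously on it. The class is \emph{$\omega$-stable} if $\Sat(M)$ is countable.

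\subsection{Types, filtrations and orbits}

A \emph{filtration} of a model of size $\aleph_1$ is a continuous chain $(N_\alpha:\alpha<\omega_1)$ of countable elementary submodels whose union is the model. An isomorphism between filtered models carries the $\alpha$th term to the $\alpha$th term for club many $\alpha$.

The class has \emph{amalgamation in $\aleph_0$} if any two countable elementary extensions of $M$ embed elementarily over $M$ into a third. We use two immediate consequences without further comment. If $N\preceq N'$ are countable, then every type in $\Sat(N)$ extends to one in $\Sat(N')$. Also, countably many countable extensions of $N$ embed over $N$ into a single one. Hence countably many types over $N$ can be realized together.

\begin{fact}[Keisler, Shelah; see {\cite[Chapter 18]{Ba}}]\label{KS}
If $2^{\aleph_0}<2^{\aleph_1}$ and $\At$ is not $\omega$-stable, then $I(\At,\aleph_1)=2^{\aleph_1}$.
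\end{fact}

So the case to consider is $\cc=2^{\aleph_1}$. We work towards a contradiction from the following hypothesis.
\begin{quote}
$(\dagger)$\quad $\At$ has amalgamation in $\aleph_0$ and is not $\omega$-stable, $\aleph_1<\cc$, and $I(\At,\aleph_1)<\cc$.
\end{quote}
Under $(\dagger)$ every countable model has a proper extension. When we build a filtration, we always take $N_{\alpha+1}\ne N_\alpha$.

We need some standard descriptive set theory \cite{Gao,Kec}.

\begin{fact}\label{polish}
Let a Polish group $H$ act continuously on a Polish space $X$.
\begin{enumerate}
\item Every orbit $Y=Hx$ is Borel. The quotient topology of $H/H_x$ makes $Y$ a Polish space on which $H$ acts continuously. This \emph{orbit topology} refines the topology induced from $X$ and has the same Borel sets. If $Y$ is uncountable, it has no isolated points.
\item For $y\in Y$, the map $h\mapsto hy$ is continuous and open onto $Y$. A Borel subset of $Y$ is meager if and only if its preimage is meager. The orbit topology of a closed subgroup refines the topology induced from $Y$, and the orbits of an open subgroup are open subspaces of $Y$.
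\item Let $O$ be a finite union of orbits that are non-meager in $X$, and let $U(O)$ be the largest open set in which $O$ is comeager. Then $O\subseteq U(O)\subseteq\overline O$. Disjoint sets $O$ have disjoint sets $U(O)$, so there are only countably many non-meager orbits.
\item If $Hx$ is non-meager in $X$ and $H'\le H$ is open, then $H'x$ is non-meager.
\end{enumerate}
\end{fact}

An orbit of types always carries its orbit topology. If $r$ is a finite tuple of members of $\Sat(M)$, then $G_r$ denotes its stabilizer in $G$. We allow types realized in $M$, so $r$ may also name finitely many elements of $M$.

\begin{lemma}\label{few}
Assume $(\dagger)$. For every finite tuple $r$ of types, each uncountable Borel subset of $\Sat(M)$ meets some $G_r$-orbit in an uncountable set.
\end{lemma}

\begin{proof}
Fix representatives $N^i$, for $i<I(\At,\aleph_1)$, of the models of size $\aleph_1$, each with a filtration. Given a finite tuple $s$ of types over $M$, build a filtered model $N$ such that, for each $\alpha$, some isomorphism $M\to N_\alpha$ carries $s$ to types realized in $N_{\alpha+1}$. Now $N\cong N^i$ for some $i$. Hence, for some $\alpha$, an isomorphism $M\to N^i_\alpha$ carries $s$ to types realized in $N^i$. So $G$ has at most $I(\At,\aleph_1)\cdot\aleph_1<\cc$ orbits on finite tuples of types. It follows that $G_r$ has fewer than $\cc$ orbits on $\Sat(M)$. But an uncountable Borel set has size $\cc$.
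\end{proof}

\subsection{Few models give an uncountable orbit of inert types}

We first state our criterion for coding stationary sets.

\begin{definition}
A \emph{test} is an isomorphism-invariant Borel class $\Theta$ of quadruples $(B,M_1,M_2,p)$, where $B\preceq M_1\preceq M_2$ are countable and $p\in\Sat(M_2)$. We require $\Theta$ to be \emph{monotone}: membership is preserved if $M_1$ is replaced by a smaller model containing $B$, or if $M_2$ is replaced by a larger model and $p$ by an extension.

Let $(N_\alpha)$ be a filtration of $N$, let $y$ be a finite tuple from $N$, and let $\xi\le\alpha\le\beta$. Say that $y$ \emph{passes on $[\alpha,\beta]$ over $\xi$} if $(N_\xi,N_\alpha,N_\beta,\tp(y/N_\beta))\in\Theta$, and that it \emph{fails} otherwise.

A \emph{ladder} on a limit ordinal $\delta$ is a cofinal sequence $(\eta_n:n<\omega)$ in $\delta$ with $\eta_n+1<\eta_{n+1}$. Say that $y$ is \emph{sporadic at $\delta$ over $\xi$} if there is a ladder on $\delta$ with $\xi\le\eta_0$ such that, over $\xi$, the tuple $y$ passes on every $[\eta_n,\eta_n+1]$ and fails on every $[\eta_n+1,\eta_{n+1}]$.
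\end{definition}

The next theorem, proved in Section~\ref{proofsporadic}, does not use amalgamation. It asks nothing of the other tuples of $N$.

\begin{theorem}\label{sporadic}
Suppose there are a test and a filtered model $N$ such that, for all $\xi<\delta<\omega_1$ with $\delta$ a limit, some tuple of $N$ is sporadic at $\delta$ over $\xi$. Then $I(\At,\aleph_1)=2^{\aleph_1}$.
\end{theorem}

\begin{definition}
A type over a countable model $N$ \emph{branches} if it has uncountably many extensions in $\Sat(N')$ for some countable $N'\succeq N$. Otherwise it is \emph{inert}.
\end{definition}

\begin{proposition}\label{inert}
Assume $(\dagger)$. Some uncountable $G$-orbit in $\Sat(M)$ consists of inert types.
\end{proposition}

\begin{proof}
Suppose not. Branching is invariant under isomorphisms. So by Lemma~\ref{few}, every uncountable Borel set of types over a countable model contains a branching type. We construct a filtration $(N_\alpha)$ and nonempty countable sets $P_\alpha\subseteq\Sat(N_\alpha)$ such that:
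\begin{enumerate}
\item each $p\in P_\alpha$ is realized in $N_{\alpha+1}$ and has uncountably many extensions in $\Sat(N_{\alpha+1})$;
\item if $\alpha<\beta$ and $p\in P_\alpha$, then $p$ has an extension $p'\in P_\beta$ such that $p'\rest N_{\alpha+1}$ is not realized in $N_\beta$.
\end{enumerate}
Let $N_0=M$, and let $P_0$ consist of one branching type.

Suppose $N_\beta$ is given, with $\beta>0$. For $\alpha<\beta$ and $p\in P_\alpha$, consider the extensions $p'\in\Sat(N_\beta)$ of $p$ whose restriction to $N_{\alpha+1}$ is not realized in $N_\beta$. They form a Borel set, which is uncountable by (1) and amalgamation. Put a branching member of it into $P_\beta$.

If $\beta$ is a limit, also choose a ladder $(\eta_n)$ on $\beta$ and types $p_n\in P_{\eta_n}$ such that $p_{n+1}$ extends $p_n$ as in (2). Let $p^\beta=\bigcup_np_n\in\Sat(N_\beta)$.

For every $\beta$, choose $N_{\beta+1}$ to realize all types in $P_\beta$, and $p^\beta$ if it is defined. Arrange also that, for each $p\in P_\beta$, it contains a copy over $N_\beta$ of a model witnessing that $p$ branches. This gives (1).

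Now use the test ``$p\rest M_1$ is realized in $M_2$''. A realization of $p^\delta$ passes on each $[\eta_n,\eta_n+1]$ by (1), and fails on each $[\eta_n+1,\eta_{n+1}]$ by (2). Taking a tail of the ladder, it is sporadic at $\delta$ over any $\xi<\delta$. Theorem~\ref{sporadic} contradicts $(\dagger)$.
\end{proof}

\subsection{Minimal orbits}

\begin{definition}
Let $H=G_r$ and let $Y$ be an $H$-orbit in $\Sat(M)$. A pair $(q,q')\in Y^2$ is \emph{generic} if its $H$-orbit is non-meager in $Y^2$. The orbit $Y$ is \emph{minimal} if it is uncountable and, for every $q\in Y$, the pair $(q,q')$ is generic for all but countably many $q'\in Y$.
\end{definition}

Genericity is symmetric. By the Kuratowski--Ulam theorem, $(q,q')$ is generic if and only if $H_qq'$ is non-meager in $Y$. As $H$ is transitive on $Y$, it is enough to check minimality at one $q$.

\begin{proposition}\label{minimal}
Assume $(\dagger)$. There are a finite tuple $r$ of types and an inert type $p$ such that $G_rp$ is minimal.
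\end{proposition}

\begin{proof}
Suppose not. We find inert types $p_n$ such that, putting $r_n=(p_0,\dots,p_{n-1})$ and $Y_n=G_{r_n}p_n$, each $Y_n$ is uncountable and $Y_{n+1}$ is a meager subset of $Y_n$. Proposition~\ref{inert} gives $p_0$. Since $Y_n$ is not minimal, the union of the meager $G_{r_{n+1}}$-orbits in $Y_n$ is uncountable. It is Borel by Fact~\ref{polish}, so Lemma~\ref{few} gives $p_{n+1}$. We shall use this sequence to apply Theorem~\ref{sporadic} again.

\medskip\noindent\emph{The test.}
Let $g:M\to B$ be an isomorphism. The space $gY_n\subseteq\Sat(B)$, with its transported topology, depends only on the tuple $g(r_n)$. Call it the \emph{piece} over $B$ with \emph{name} $g(r_n)$. Pieces with different names are regarded as different. The stabilizer $H_W\le\Aut(B)$ of the name of a piece $W$ acts transitively on $W$.

The \emph{subpieces} of $W=gY_n$ are the pieces $hgY_{n+1}$ with $h\in H_W$. Each is meager in $W$, and its topology refines the one induced from $W$. A piece is \emph{named in} $N\succeq B$ if every type in its name is realized in $N$. A countable model names only countably many pieces over $B$.

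Put $(B,M_1,M_2,p)$ into $\Theta$ if $p\rest B$ lies in some piece $W$ named in $M_2$ such that $W\cap W'$ is meager in $W'$ for every piece $W'$ named in $M_1$. This is invariant and monotone.

To see that $\Theta$ is Borel, note first that being a name, and lying in the piece with a given name, are Borel conditions, since isomorphism classes are Borel. Let $W'$ have a name $s'$ of length $n$. Then $W\cap W'$ is meager in $W'$ if and only if, for some (equivalently, every) isomorphism $g$ with $g(r_n)=s'$, the set $\{h\in G_{r_n}:ghp_n\in W\}$ is meager. The last condition is Borel in $B$, $g$ and the name of $W$ \cite[16.1]{Kec}. So the relation in question is both analytic and coanalytic, hence Borel.

\medskip\noindent\emph{The filtration.}
Whenever $W,W'$ are pieces over the same model and $W\cap W'$ is meager in $W$, fix countably many closed nowhere dense subsets of $W$ that cover $W\cap W'$. Call them the \emph{obstacles} of $(W,W')$.

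Suppose $N_\beta$ has been built. For $\xi\le\beta$, let $\mathcal W^\xi_\beta$ be the set of pieces over $N_\xi$ named in $N_\beta$. For each $W\in\mathcal W^\xi_\beta$ and each nonempty $V$ in a countable basis of $W$, choose a subpiece $W^*$ of $W$ such that:
\begin{enumerate}
\item[(a)] $W^*\cap V\ne\emptyset$;
\item[(b)] $W^*\cap W'$ is meager in $W'$ for every $W'\in\mathcal W^\xi_\beta$;
\item[(c)] if $C$ is an obstacle of a pair from $\mathcal W^\xi_\beta$ and $C\cap W$ is meager in $W$, then $C\cap W^*$ is meager in $W^*$.
\end{enumerate}
To find $W^*$, fix one subpiece $W^0$ and consider $hW^0$ for $h\in H_W$. Clause (a) holds for a nonempty open set of $h$. For each $q\in W'$, the set $\{h:h^{-1}q\in W^0\}$ is meager, and it is empty if $q\notin W$. For each $q\in W^0$ and each $C$ as in (c), the set $\{h:hq\in C\}$ is meager. By Kuratowski--Ulam, (b) and (c) hold for comeager many $h$.

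Choose $N_{\beta+1}$ to name all the chosen subpieces. If $\beta$ is a limit, let it also realize the types $q^\xi_\beta$, for $\xi<\beta$, which we now define.

\medskip\noindent\emph{Limit stages.}
Let $\xi<\delta$ with $\delta$ a limit, and take a ladder on $\delta$ with $\xi\le\eta_0$. We choose pieces $W_n$ over $N_\xi$ and nonempty open sets $V_n\subseteq W_n$ with $V_{n+1}\subseteq V_n$.

Let $W_0$ be any of the subpieces chosen at stage $\eta_0$. Let $W_{n+1}$ be a subpiece of $W_n$, chosen at stage $\eta_{n+1}$, that meets $V_n$. Once $W_k$ is chosen, fix a complete metric $d_k$ on it. List as $C_{k,i}$, for $i<\omega$, the obstacles of the pairs $(W_k,W')$ with $W'\in\mathcal W^\xi_{\eta_{k+1}}$. By (c) and induction, $C_{k,i}\cap W_n$ is meager in $W_n$ whenever $n\ge k$.

So $W_n$ has a point, lying in $V_{n-1}$ if $n>0$, that is outside $C_{k,i}$ for all $k,i\le n$. Let $V_n$ be a small neighborhood of this point, such that for all $k,i\le n$ the closure of $V_n$ in $W_k$ misses $C_{k,i}$ and has $d_k$-diameter less than $2^{-n}$.

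A sequence of points $q_n\in V_n$ now converges in every $W_k$. All these limits coincide, since each is the limit in $\Sat(N_\xi)$. Call the common limit $q$. Then $q$ lies in every $W_k$ and in no $C_{k,i}$. Let $q^\xi_\delta\in\Sat(N_\delta)$ extend $q$.

Let $y$ realize $q^\xi_\delta$. By (b), the piece $W_n$ witnesses that $y$ passes on $[\eta_n,\eta_n+1]$ over $\xi$. On the other hand, $W_n$ is named in $N_{\eta_n+1}$, and $q$ lies in no piece named in $N_{\eta_{n+1}}$ whose intersection with $W_n$ is meager in $W_n$. So $y$ fails on $[\eta_n+1,\eta_{n+1}]$. Theorem~\ref{sporadic} contradicts $(\dagger)$.
\end{proof}

\subsection{Characterizing $\omega$-stability}

\begin{definition}
Let $Y$ be an orbit of $H=G_r$. An $H$-orbit in $Y^2$ is \emph{remote} if it is non-meager and its closure misses the diagonal.
\end{definition}

For an example, take the dense subsets of $2^\omega$, with the relations ``agree on the first $n$ digits''. Pairs of new branches that first differ at a given digit form a remote orbit. The following theorem, proved in Section~\ref{proofremote}, is our second criterion.

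\begin{theorem}\label{remote}
Suppose $\At$ has amalgamation in $\aleph_0$, the orbit $Y=G_rp$ is minimal, and every neighborhood of $(p,p)$ in $Y^2$ meets a remote orbit. Then $I(\At,\aleph_1)\ge\cc$.
\end{theorem}

\begin{proposition}\label{descent}
Suppose $\At$ has amalgamation in $\aleph_0$, the type $p$ is inert, and $G_rp$ is minimal. Then the hypothesis of Theorem~\ref{remote} holds after finitely many elements of $M$ are added to $r$.
\end{proposition}

\begin{proof}
Enumerate $M$ as $\{a_i:i<\omega\}$, and let $H_k$ be the subgroup of $G_r$ fixing $a_i$ for all $i<k$. By Fact~\ref{polish}, $H_kp$ is open in $G_rp$ and is a minimal $H_k$-orbit. An $H_k$-invariant closed subset of $(H_kp)^2$ that meets the diagonal contains $(p,p)$. So if the conclusion fails, then for each $k$ there is a neighborhood $D_k\subseteq(H_kp)^2$ of $(p,p)$ such that every non-meager $H_k$-orbit meeting $D_k$ has $(p,p)$ in its closure.

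By minimality there is a generic pair $w_0=(p',p'')\in D_0$. We have $p'\ne p''$, since the diagonal is nowhere dense. Given $w_k\in D_k$ whose $H_k$-orbit is non-meager, choose $g_k\in H_k$ with $w_{k+1}:=g_kw_k\in D_{k+1}$. The $H_{k+1}$-orbit of $w_{k+1}$ is non-meager by Fact~\ref{polish}(4), so the recursion continues.

Put $h_k=g_{k-1}\cdots g_0$. For $i<k$ we have $h_{k+1}^{-1}(a_i)=h_k^{-1}(a_i)$. So the maps $h_k^{-1}$ converge pointwise to an elementary embedding $e:M\to M$. Both $h_kp'$ and $h_kp''$ lie in $H_kp$, and therefore agree with $p$ over $a_0,\dots,a_{k-1}$. It follows that $p'$ and $p''$ both extend the type $e(p)$ over $e(M)$.

We have shown the following. Whenever $(N,q)\cong(M,p)$, there are a countable $N'\succeq N$ and two distinct extensions $q_0,q_1$ of $q$ with $(N',q_0)\cong(N',q_1)\cong(M,p)$.

Iterating, we obtain $(N_s,q_s)\cong(M,p)$ for $s\in2^{<\omega}$, starting from $(M,p)$, such that $N_s\preceq N_{s0}=N_{s1}$ and $q_{s0},q_{s1}$ are distinct extensions of $q_s$. As each new model $N_{s0}$ is chosen, amalgamate it over $N_s$ with a countable model containing all earlier ones. Thus all the $N_s$ are elementary submodels of a single countable $N^*$. For $\sigma\in2^\omega$, the type $\bigcup_nq_{\sigma\rest n}$ over $\bigcup_nN_{\sigma\rest n}$ extends to a member of $\Sat(N^*)$. These are $\cc$ distinct extensions of $p$, although $p$ is inert.
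\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Fact~\ref{KS} we may assume $\cc=2^{\aleph_1}$. If the theorem fails, then $(\dagger)$ holds. Propositions~\ref{minimal} and~\ref{descent} and Theorem~\ref{remote} then give $I(\At,\aleph_1)\ge\cc$, a contradiction.
\end{proof}

Following \cite{BLS2}, call $p\in\Sat(M)$ \emph{constrained} if it does not split over some finite subset of $M$.

\begin{corollary}\label{equiv}
The following are equivalent for an atomic class with $I(\At,\aleph_1)<2^{\aleph_1}$.
\begin{enumerate}
\item $\At$ has amalgamation in $\aleph_0$.
\item $\At$ is $\omega$-stable.
\item Every type in $\Sat(M)$ is constrained.
\end{enumerate}
\end{corollary}

\begin{proof}
$(1)\Rightarrow(2)$ is Theorem~\ref{main}. The implication $(2)\Rightarrow(3)$ is due to Shelah; see \cite[Theorem 19.8]{Ba}.

For $(3)\Rightarrow(1)$, let $M\preceq N_1,N_2$ be countable. Given tuples $c$ from $N_1$ and $d$ from $N_2$, take a finite $A\subseteq M$ over which $\tp(c/M)$ does not split, and a tuple $d'$ from $M$ realizing $\tp(d/A)$. Assign to $cd$ the type $\tp(cd')$. This does not depend on the choices, and the assignments are coherent. They amalgamate $N_1$ and $N_2$ over $M$ into a countable atomic set, which lies in a countable atomic model.
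\end{proof}

In Proposition~\ref{descent} it was essential that the image of an elementary embedding is a legitimate submodel. The following variation on the examples of \cite[\S 6]{Sh88} shows what happens otherwise. Unlike those examples, it has amalgamation.

\begin{proposition}\label{example}
There is an abstract elementary class, axiomatized in $L_{\omega_1,\omega}(Q)$, that is $\aleph_0$-categorical, has amalgamation, and has $\cc$ Galois types over its countable model. Under $\mathrm{MA}_{\aleph_1}$ it has exactly three models of size $\aleph_1$.
\end{proposition}

\begin{proof}
The models consist of $\mathbb F_2$-vector spaces $V,W$ and a bilinear map $V\times W\to\mathbb F_2$. We require that $\dim V=\aleph_0$, that the kernel in $V$ is trivial, and that the kernel $W_0\subseteq W$ is infinite. A strong extension is an extension with the same $V$. Pushouts of the spaces $W$ give amalgamation, and distinct functionals on $V$ give distinct types.

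A model is determined by $\dim W_0$ and by the subspace $X=W/W_0$ of $V^*$, which is dense in the product topology. It suffices to show that dense subspaces $X,X'$ of the same dimension $\kappa$ are conjugate under $\Aut(V)$, for $\kappa=\aleph_0$ and, under $\mathrm{MA}_{\aleph_1}$, for $\kappa=\aleph_1$.

Each nonempty basic open set meets $X$ in a coset of a subspace of finite codimension. So $X$ has a basis partitioned into countable dense sets $B_\alpha$, for $\alpha<\kappa$. Choose $B'_\alpha$ for $X'$ in the same way. Consider the pairs $(s,t)$ such that $s$ is an isomorphism between finite subspaces of $V$, $t$ is a finite partial injection carrying members of each $B_\alpha$ into $B'_\alpha$, and $t(x)(s(v))=x(v)$ whenever both sides are defined.

This poset is c.c.c.\ by the $\Delta$-system lemma. The map $t$ can be extended in either direction by density. The map $s$ can be extended in either direction because finitely many independent functionals take any prescribed values on infinitely many vectors. A filter meeting the corresponding $\kappa$ dense sets gives the required automorphism.
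\end{proof}

\section{The two deferred theorems}\label{three}

Both proofs begin with one model of size $\aleph_1$, put it inside a countable model of set theory, and stretch it by iterated ultrapowers.

\subsection{Iterated ultrapowers}\label{iter}

Fix a sufficiently large regular $\theta$. Let $\MM_0$ be the transitive collapse of a countable elementary submodel of $H(\theta)$, or a c.c.c.\ generic extension of such a collapse.

Let $\MM$ be a countable $\omega$-model that elementarily extends $\MM_0$. In $\MM$, let $J$ be either the nonstationary ideal on $\omega_1$ or the ideal of countable subsets of $\omega_1$. Let $U$ be a filter on the $J$-positive sets of $\MM$ that meets every dense set definable in $\MM$. We may require $U$ to meet countably many further dense sets.

The ultrapower of $\MM$ by $U$, formed with functions in $\MM$, is a countable elementary extension of $\MM$ \cite{Hu,BL}. As $J$ is countably complete in $\MM$, the sets that are countable in $\MM$ gain no new elements. The sets that are uncountable in $\MM$ do gain elements. So the ultrapower is an $\omega$-model, and its $\omega_1$ properly end-extends $\omega_1^\MM$.

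If $J$ is the nonstationary ideal, we call the step \emph{blunt}. In that case the identity function represents a least new countable ordinal, by Fodor's lemma. Otherwise we call the step \emph{topless}.

An \emph{iteration} is a continuous elementary chain $(\MM_i:i<\omega_1)$ in which each $\MM_{i+1}$ arises from $\MM_i$ by such a step. Put $I_i=\omega_1^{\MM_i}$. If step $i$ is blunt, let $\kappa_i$ be the least element of $I_{i+1}\setminus I_i$.

Suppose $N\in\MM_0$ is, in the sense of $\MM_0$, a model in $\At$ of size $\aleph_1$ with a filtration $(N_a)$. Let $N^i$ be the interpretation of $N$ in $\MM_i$. Then $\bigcup_iN^i$ is a model in $\At$ of size $\aleph_1$, with filtration $(N^i)$. If step $i$ is blunt, then $N^i=N_{\kappa_i}$.

A Borel code in $\MM_0$ is well-founded and gains no new elements. By induction on the code, each $\MM_i$ evaluates it correctly. We use this for isomorphism-invariant Borel properties of structures that are countable in $\MM_i$.

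The next lemma is what distinguishes topless steps from blunt ones.

\begin{lemma}\label{dom}
For any prescribed pattern of blunt and topless steps, there is an iteration with the following property. Suppose that step $i$ is topless, that $l>i$, and that $e:\omega_1\to\omega_1$ is a function of $\MM_l$ with $e[I_i]\subseteq I_i$. Then there is a function $e^*:\omega_1\to\omega_1$ of $\MM_i$ such that $e(a)\le e^*(a)$ for all $a\in I_i$.
\end{lemma}

\begin{proof}
First we show that, if step $i$ is topless, then $I_{i+1}\setminus I_i$ has no least element. Work in $\MM_i$. Let $h:\omega_1\to\omega_1$, and let $A\subseteq\omega_1$ be uncountable. Shrinking $A$, we may assume that $h$ is constant or injective on $A$. In the second case, shrink $A$ to those $\beta$ for which $h(\beta)$ has an immediate predecessor $h'(\beta)$ in $h[A]$. Then $h'$ is injective and $h'<h$ on the remaining set. By genericity, below every new countable ordinal there is another new one.

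We now obtain the property by induction on $l$. Limit stages are immediate.

Suppose $l=i+1$, and let $e$ be represented by $(e_\beta:\beta<\omega_1)\in\MM_i$. Let $A$ be uncountable in $\MM_i$. If $\{e_\beta(a):\beta\in A\}$ is unbounded for some $a$, shrink $A$ so that $\beta\mapsto e_\beta(a)$ is injective on it. Then $A\in U$ implies $e(a)\notin I_i$. Otherwise put $e^*(a)=\sup_{\beta\in A}e_\beta(a)$. Then $A\in U$ implies $e\le e^*$. So genericity gives the property.

Finally, consider the step from $\MM_l$ to $\MM_{l+1}$, where $l>i$. It may be of either kind. Let $(e_\beta)\in\MM_l$ be a sequence of functions, which will represent $e$. Let $A$ be $J$-positive in $\MM_l$, and fix $b\in I_l\setminus I_i$. In $\MM_l$, let $g(a)$ be the least $c<b$ such that $\{\beta\in A:e_\beta(a)>c\}\in J$, and let $g(a)=b$ if there is no such $c$.

If $g[I_i]\subseteq I_i$, then by induction $g\le e^*$ on $I_i$ for some $e^*\in\MM_i$. In this case $A\in U$ implies $e\le g\le e^*$ on $I_i$.

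Otherwise, take $a\in I_i$ with $g(a)\notin I_i$. By the first paragraph there is $c\notin I_i$ with $c<g(a)$. The set $A'=\{\beta\in A:e_\beta(a)>c\}$ is $J$-positive, and $A'\in U$ implies $e(a)\notin I_i$.

So the positive sets that secure the property for $i$ and $(e_\beta)$ are dense. There are only countably many such requirements at stage $l$, and we choose $U$ to meet them all.
\end{proof}

\subsection{Proof of Theorem~\ref{sporadic}}\label{proofsporadic}

Take $\MM_0$ to be the collapse of a countable elementary submodel of $H(\theta)$ containing $N$, its filtration, and a Borel code for $\Theta$. Partition $\omega_1$ into stationary sets $R$ and $T_k$, for $k<\omega_1$. For $X\subseteq\omega_1$, take an iteration as in Lemma~\ref{dom} in which step $i$ is topless exactly when $i\in T_k$ for some $k\notin X$. Let $N(X)$ be the resulting model.

Suppose that $k\in X\setminus X'$ and that $f:N(X)\to N(X')$ is an isomorphism. We use primes for the objects of the second iteration. Let $D$ be a club of indices $i$ with $f(N^i)=N'^{\,i}$, and put $E=R\cap D$. Steps in $E$ are blunt in both iterations. Fix $j\in E$. Then choose $i\in T_k$ above $j$ such that $i$ is a limit of limit points of $E$.

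Step $i$ is blunt in the first iteration. By elementarity, $\MM_{i+1}$ contains a tuple $y$ that is sporadic at $\kappa_i$ over $\kappa_j$. Its ladder $(\eta_n)$ is a true $\omega$-sequence, cofinal in $I_i$.

For $j\le u<v<i$ with $u,v\in E$, call $(u,v)$ \emph{good} if $(N^j,N^u,N^v,\tp(y/N^v))\in\Theta$. This says that $y$ passes on $[\kappa_u,\kappa_v]$ over $\kappa_j$. Applying $f$, it also says that $f(y)$ passes on $[\kappa'_u,\kappa'_v]$ over $\kappa'_j$. We claim:
\begin{enumerate}
\item for each such $u$ there is $v$ with $(u,v)$ good;
\item for each $i_0<i$ there is a pair $(u,v)$ above $i_0$ that is not good.
\end{enumerate}
For (1), take $n$ with $\eta_n\ge\kappa_u$, and then $v$ with $\kappa_v>\eta_n$. Monotonicity applies. For (2), the choice of $i$ gives an infinite subset of $E\cap(i_0,i)$ that is bounded below $i$ and whose members $u$ satisfy $u>j$ and $\kappa_u>\eta_0$. The corresponding ordinals $\kappa_u$ are bounded in $I_i$. So two members $u<v$ satisfy $\eta_n<\kappa_u<\kappa_v\le\eta_{n+1}$ for some $n$. By monotonicity, $(u,v)$ is not good.

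Step $i$ is topless in the second iteration. Take $l>i$ with $f(y)\in\MM'_l$, and take $b\in I'_l\setminus I'_i$. In $\MM'_l$, define $e:\omega_1\to\omega_1$ as follows. If $a<\kappa'_j$, put $e(a)=0$. Otherwise let $e(a)$ be the least $c\in[a,b)$ such that $f(y)$ passes on $[a,c]$ over $\kappa'_j$, and let $e(a)=b$ if there is none.

By (1) and monotonicity, $e[I'_i]\subseteq I'_i$. Lemma~\ref{dom} gives $e^*\in\MM'_i$ bounding $e$ on $I'_i$. As $i$ is a limit, $e^*\in\MM'_{i_0}$ for some $i_0$ with $j<i_0<i$. Now let $i_0<u<v<i$ with $u,v\in E$. Then
\[
e(\kappa'_u)\le e^*(\kappa'_u)\in I'_{u+1}\subseteq I'_v ,
\]
so $e(\kappa'_u)<\kappa'_v$. Hence $(u,v)$ is good, contradicting (2). Thus the models $N(X)$ are pairwise non-isomorphic. \qed

\subsection{The forcing}\label{forcing}

Assume the hypotheses of Theorem~\ref{remote}, and put $H=G_r$. A \emph{value} is the union of a non-meager $H$-orbit in $Y^2$ and its reflection in the diagonal. Each generic pair $(q,q')$ belongs to exactly one value, denoted $d(q,q')$. By Fact~\ref{polish}(3), the open sets $U(v)$, for $v$ a value, are pairwise disjoint, and a generic pair in $U(v)$ has value $v$.

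Call a value \emph{remote} if its orbits are remote. The closure of $U(v)$ then misses the diagonal. By hypothesis and transitivity, every neighborhood of a diagonal point meets a remote value. So there are infinitely many remote values, and we identify the set of them with $\omega$.

\begin{lemma}\label{clique}
There is $X_0\subseteq Y$ of size $\aleph_1$ in which every pair of distinct points is generic and has a remote value.
\end{lemma}

\begin{proof}
Each nonempty open $V\subseteq Y$ contains nonempty open sets $V_0,V_1$ with $V_0\times V_1\subseteq U(v)$ for some remote $v$. Iterating gives a Cantor set in which each pair of distinct points lies in some such $U(v)$. By minimality, we can recursively choose $\aleph_1$ points of it that are pairwise generic.
\end{proof}

Using amalgamation, build a filtered model $N$ such that for every $\alpha$ there is an isomorphism $g:M\to N_\alpha$ for which all types in $g(r)$ and in $g(X_0)$ are realized in $N$. This involves $\aleph_1$ requirements, of which we meet countably many at each stage.

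A \emph{frame} over $N_\alpha$ is a pair $\varphi=(N_\alpha,\bar a)$, where $\bar a$ is a finite sequence of tuples from $N$ whose types over $N_\alpha$ form the sequence $g(r)$ for some isomorphism $g:M\to N_\alpha$. Fix such a $g$ for each frame. A tuple $y$ is \emph{in} $\varphi$ if $y^\varphi:=g^{-1}(\tp(y/N_\alpha))$ belongs to $Y$. Let $X_\varphi\subseteq Y$ be the set of these points $y^\varphi$. Two tuples $y,z$ in $\varphi$ \emph{have value} $v$ if $(y^\varphi,z^\varphi)\in v$.

Being a frame, being in a frame, and having value $v$ do not depend on the choice of $g$. Each says that $N_\alpha$, together with finitely many types over it, belongs to one of at most two given isomorphism classes. So these properties are Borel.

\begin{definition}
The forcing $\PP$ consists of the triples $(n,A,c)$ such that:
\begin{enumerate}
\item $n\in\omega$ and $A\subseteq n$;
\item $c$ is a finite partial function from $\{(\varphi,q):\varphi\text{ a frame},\ q\in X_\varphi\}$ to $\omega$;
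\item if $q\ne q'$ and $c(\varphi,q)=c(\varphi,q')$, then $(q,q')$ is generic, and $d(q,q')$ either is not remote or belongs to $n\setminus A$.
\end{enumerate}
A condition $(n',A',c')$ extends $(n,A,c)$ if $n'\ge n$, $A'\cap n=A$ and $c'\supseteq c$.
\end{definition}

\begin{lemma}\label{ccc}
$\PP$ is c.c.c.
\end{lemma}

\begin{proof}
Take uncountably many conditions. We may assume that they have the same $n$ and $A$. For each one, list the domain of $c$ as $(\varphi_i,q_i)$, for $i<\ell$. Choose sets $V_i\ni q_i$ from a countable basis of $Y$ such that:
\begin{enumerate}
\item[(a)] $V_i\times V_j\subseteq U(d(q_i,q_j))$ whenever $i\ne j$, $\varphi_i=\varphi_j$ and $c(\varphi_i,q_i)=c(\varphi_j,q_j)$;
\item[(b)] $V_i\times V_i$ misses $U(v)$ for every remote $v<n$.
\end{enumerate}
Thin out so that $\ell$, the sets $V_i$, the colors $c(\varphi_i,q_i)$ and the equalities among the $\varphi_i$ are the same for all conditions. Arrange also that the sets of frames form a $\Delta$-system, and so do the domains, with the elements of each root always in the same positions.

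Fix one condition. By minimality, there are only countably many pairs $(\varphi_i,q)$ for which $(q_i,q)$ is not generic. Choose a second condition, with function $c'$ and domain $\{(\varphi'_i,q'_i):i<\ell\}$, that contains none of these pairs outside the root.

We check clause (3) for $c\cup c'$. Consider $(\varphi_i,q_i)$ and $(\varphi'_j,q'_j)$ with the same frame and the same color. If either lies in the root, then both belong to a single condition. So assume that neither does. The common frame lies in the root of the frames, so $\varphi_i=\varphi_j$. The pair $(q_i,q'_j)$ is generic by our choice.

If $i\ne j$, then $d(q_i,q'_j)=d(q_i,q_j)$ by (a), and this value is permitted. If $i=j$, then by (b) the value either is not remote or is at least $n$. Hence $(n',A,c\cup c')$ is a common extension for all large $n'$.
\end{proof}

Any condition can be extended to color a given pair $(\varphi,q)$, by using a new color. So a generic filter yields a set $A\subseteq\omega$ and, for each frame, a coloring by $\omega$ of the tuples in that frame, such that no two tuples of the same color have a value in $A$.

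\subsection{Proof of Theorem~\ref{remote}}\label{proofremote}

Let $\MM$ be the collapse of a countable elementary submodel of $H(\theta)$ containing the data of Section~\ref{forcing}, including Borel codes for the properties of frames.

Every $A\subseteq\omega$ that is Cohen generic over $\MM$ arises from a filter that is $\PP$-generic over $\MM$. Indeed, let $\pi=(n,A\cap n,c)$ be a condition and let $\mathcal D\in\MM$ be dense. Then $(n',A',c)$ extends $\pi$ whenever $(n',A')$ end-extends $(n,A\cap n)$. So the pairs $(n',A')$ that occur in extensions of $\pi$ belonging to $\mathcal D$ are dense beyond $(n,A\cap n)$ in Cohen forcing. One of them is therefore an initial segment of $A$. Repeating this for the countably many $\mathcal D$ gives the filter.

For such an $A$, let $\MM_0$ be the corresponding generic extension of $\MM$. By Lemma~\ref{ccc} it has the same $\omega_1$ as $\MM$. Iterate $\MM_0$ using only blunt steps, and call the resulting model $N(A)$. Each term $N^i$ of its filtration is $N_{\kappa_i}$. By elementarity and the remarks in Section~\ref{iter}, the following hold for every $i<\omega_1$.
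\begin{enumerate}
\item Some frame over $N^i$ contains uncountably many tuples of $N(A)$, any two of which have a remote value.
\item For every frame over $N^i$, the tuples of $N(A)$ in the frame can be colored by $\omega$ so that no two of the same color have a value in $A$.
\end{enumerate}

We claim that $N(A)\not\cong N(A')$ whenever $A\cup A'$ is cofinite. An isomorphism would match the $i$th terms of the two filtrations for some $i$. It would then preserve frames over these terms, and values. Take a frame and an uncountable set as in (1). By applying (2) in both models, we find an uncountable subset in which all values belong to the finite set $F=\omega\setminus(A\cup A')$.

This gives an uncountable subset of $Y$ whose pairs of distinct points all have values in $F$. It has an accumulation point $q$. But $F$ is a finite set of remote values, so some neighborhood of $(q,q)$ misses all of them. This contradiction proves the claim.

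It remains to find $\cc$ Cohen generics over $\MM$ with pairwise cofinite unions. List the dense open subsets of Cohen forcing in $\MM$. Partition $\omega$ into consecutive finite intervals $J_k$, and choose $s_k\subseteq J_k$, such that any $A$ with $A\cap J_k=s_k$ meets the first $k$ dense sets. For infinite $b\subseteq\omega$, put
\[
A_b=\bigcup_{k\in b}s_k\ \cup\ \bigcup_{k\notin b}J_k .
\]
Each $A_b$ is Cohen generic over $\MM$, and $A_b\cup A_{b'}$ is cofinite when $b\cap b'$ is finite. An almost disjoint family of size $\cc$ now gives $\cc$ pairwise non-isomorphic models $N(A_b)$. \qed

\end{document}
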